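\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
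\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZX}{\mathcal{Z}_X}
\newcommand{\CX}{\mathcal{C}_X}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\vinf}{\varphi_{\infty}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\env}{C^{*}_{\mathrm{env}}}

\begin{document}

\title[Gauge-Invariant Uniqueness for Subproduct Systems]{Gauge-Invariant Uniqueness and $C^{*}$-Envelopes for Subproduct Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gauge-invariant uniqueness theorem for arbitrary subproduct systems, and use it to compute the $C^{*}$-envelope of the tensor algebra. The envelope is determined by an explicit ideal of the coefficient algebra, which is Katsura's ideal in the case of product systems. It always lies between the Toeplitz algebra and Viselter's Cuntz-Pimsner algebra, and it equals one of them when the fibers are Hilbert spaces. We also show that Pimsner's results on $K$-theory admit no such extension. Every separable $C^{*}$-algebra is $KK$-equivalent to the Cuntz-Pimsner algebra of a subproduct system of finite-dimensional Hilbert spaces, and there is a quadratic system whose Toeplitz extension is not semi-split and has no six-term exact sequence in $KK$-theory.
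\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of the operator algebras of a $C^{*}$-correspondence $E$, initiated by Pimsner \cite{Pimsner}, is organized around one ideal of the coefficient algebra. If $\varphi$ denotes the left action, this is Katsura's ideal $\varphi^{-1}(\K(E))\cap(\ker\varphi)^{\perp}$. Katsura proved that the corresponding quotient $\OO(E)$ of the Toeplitz algebra is the smallest $C^{*}$-algebra generated by an injective isometric representation with a gauge action \cite{Katsura04,Katsura07}. This is the gauge-invariant uniqueness theorem. Katsoulis and Kribs then identified $\OO(E)$ with the $C^{*}$-envelope of the tensor algebra \cite{KatsoulisKribs}.

Viselter \cite{Viselter12} associated a Cuntz-Pimsner algebra $\OO(X)$ with every faithful subproduct system $X$ in the sense of Shalit and Solel \cite{ShalitSolel}. He observed that both theorems above break down already for the symmetric subproduct system over $\CC^{2}$. In \cite[\S 6]{Viselter12} he asked for a substitute for gauge-invariant uniqueness, for the right definition in the non-faithful case, for analogues of Pimsner's results on $K$-theory, and for a general relation between the $C^{*}$-envelope of the tensor algebra $\T_{+}(X)$, the Toeplitz algebra $\T(X)$ and $\OO(X)$.

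The envelope has since been studied one class at a time. The commutative case is treated in \cite{Arveson,DRS}, where the envelope is $\T(X)$. For many monomial ideals, Kakariadis and Shalit \cite{KakariadisShalit} showed that it is either $\T(X)$ or $\OO(X)$; they single out the lack of a universal property as a main obstacle in the subject. Dor-On and Markiewicz \cite{DorOnMarkiewicz} found that for finite stochastic matrices it may lie strictly in between (see also \cite{CDHLZ}), and suggested that another definition of the Cuntz-Pimsner algebra may be needed. Most recently, Dor-On, Gekhtman and Prudnikov \cite{DGP} computed it for lazy, finitely supported random walks on groups, by means of space-time Martin boundaries.

In this paper we settle the matter for all subproduct systems, over all coefficient algebras and with no faithfulness assumption. The operators that measure the failure of the shifts to be isometric generate, upon restriction to $E=X(1)$, a closed \emph{left} ideal $\NN$ of $\LL(E)$. It turns out that Katsura's formula remains correct if it is read modulo $\NN$. Namely, in \S\ref{sec:main} we set
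\[
\J_{X}:=\varphi^{-1}\bigl(\overline{\K(E)+\NN}\bigr)\cap\varphi^{-1}(\NN)^{\perp}
\]
and prove that
\[
\env(\T_{+}(X))\cong\T(X)/\K(\F_{X}\J_{X}).
\]
Moreover, this quotient satisfies the gauge-invariant uniqueness theorem, once injectivity is also understood modulo the corresponding left ideal. It always surjects onto $\OO(X)$, and it equals $\OO(X)$ exactly when $\varphi^{-1}(\NN)=\{0\}$. The theorems of Katsura and of Katsoulis and Kribs are not used in the proof; for essential correspondences they are the case $\NN=\{0\}$. In \S\ref{sec:examples} we evaluate the formula for all subproduct systems of Hilbert spaces and for Markov chains. In \S\ref{sec:tame} we apply the theorem to Viselter's conjecture on tameness.

The question on $K$-theory has the opposite answer. In the best understood examples the algebras are well behaved. For commutative systems with finite-dimensional fibers $\OO(X)$ is Abelian, by the recent proofs of the Arveson-Douglas conjecture \cite{BruceDorOn,DFT}, and for the systems of \cite{AriciKaad,HN} the algebra $\T(X)$ is $KK$-equivalent to $\CC$. We show in \S\ref{sec:K} that in general $\OO(X)$ can have any $KK$-type, even when $\dim E=3$. We then construct a system with finitely many quadratic relations for which $\T(X)$ is not exact and $\OO(X)$ is not $KK$-equivalent to any nuclear $C^{*}$-algebra. Some remaining problems are collected in the final section.

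\section{Preliminaries}

We use the notation of \cite{Viselter12}, and refer to \cite{Lance} for Hilbert $C^{*}$-modules. Ideals are closed, and are two-sided unless called left ideals. The annihilator of an ideal $J$ is denoted by $J^{\perp}$, and $\theta_{\xi,\eta}$ is the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$.

\begin{defn}[\cite{ShalitSolel,Viselter11}]
A \emph{subproduct system} over a $C^{*}$-algebra $\M$ is a family $X=(X(n))_{n\in\Z_{+}}$ of essential $C^{*}$-correspondences over $\M$, with $X(0)=\M$, in which every $X(n+m)$ is an orthogonally-complementable sub-correspondence of $X(n)\otimes X(m)$.
\end{defn}

Put $E:=X(1)$, and let $\varphi:\M\to\LL(E)$ be the left action. The projections $p_{n}$ of $E^{\otimes n}$ onto $X(n)$ satisfy $p_{n+m}\le p_{n}\otimes p_{m}$. On the Fock space $\F_{X}:=\bigoplus_{n}X(n)$ we have the projections $Q_{n}$ onto the summands, and the shifts
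\[
S_{n}(\xi)\eta:=p_{n+m}(\xi\otimes\eta)\qquad(\xi\in X(n),\ \eta\in X(m)).
\]
Write $\vinf:=S_{0}$. The closed span of the shifts is the \emph{tensor algebra} $\T_{+}(X)$, and the $C^{*}$-algebra they generate is the \emph{Toeplitz algebra} $\T(X)$. Both are generated by $\vinf(\M)$ and $S_{1}(E)$; a \emph{monomial} is a product of such generators and their adjoints. The gauge action of $\TT$ multiplies $S_{n}(\xi)$ by $\lambda^{n}$, and its spectral subspaces are denoted by $\T_{k}(X)$. By \cite[Theorem 2.5]{Viselter12}, whose proof does not use faithfulness,
\[
\I:=\bigl\{b\in\T(X):\lim_{n\to\infty}\norm{bQ_{n}}=0\bigr\}
\]
is a gauge-invariant ideal. It contains $\T(X)\cap\K(\F_{X})$. The \emph{Cuntz-Pimsner algebra} is $\OO(X):=\T(X)/\I$.

\begin{defn}
A \emph{covariant representation} of $X$ on a Hilbert space $\HH$ is a family $T$ of linear maps $T_{n}:X(n)\to B(\HH)$ such that:
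\begin{enumerate}
\item $\sigma:=T_{0}$ is a nondegenerate $C^{*}$-representation of $\M$;
\item $T_{n}(\xi)T_{m}(\eta)=T_{n+m}(p_{n+m}(\xi\otimes\eta))$ for all $n,m\in\Z_{+}$, $\xi\in X(n)$, $\eta\in X(m)$;
\item $\wT_{n}(\xi\otimes h):=T_{n}(\xi)h$ defines a contraction $\wT_{n}:X(n)\otimes_{\sigma}\HH\to\HH$.
\end{enumerate}
Let $C^{*}(T)$ be the $C^{*}$-algebra generated by the ranges of the maps $T_{n}$. We say that $T$ \emph{admits a gauge action} if $C^{*}(T)$ has automorphisms $\beta_{\lambda}$, $\lambda\in\TT$, with $\beta_{\lambda}(T_{n}(\xi))=\lambda^{n}T_{n}(\xi)$.
\end{defn}

Condition (3) is a family of matrix inequalities in $C^{*}(T)$. We may therefore represent $C^{*}(T)$ as we please, and speak of the canonical covariant representation in a quotient of $\T(X)$. Such a quotient is a \emph{$C^{*}$-cover} if the quotient map is completely isometric on $\T_{+}(X)$. By Hamana's theorem there is a smallest one, the \emph{$C^{*}$-envelope} $\env(\T_{+}(X))$, and every completely isometric automorphism of $\T_{+}(X)$ extends to it \cite[\S 4.3]{BlecherLeMerdy}.

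For an ideal $J$ of $\M$, the closed span $\K(\F_{X}J)$ of the operators $\theta_{\xi a,\eta}$, $a\in J$, is an ideal of $\LL(\F_{X})$. It consists of those $k\in\K(\F_{X})$ with $\langle\xi,k\eta\rangle\in J$ for all $\xi,\eta$ \cite[\S 1]{Katsura07}. Hence, for every representation $\tau$ of $\M$,
\begin{equation}\label{eq:kernel}
\{k\in\K(\F_{X}J):k\otimes_{\tau}I=0\}=\K\bigl(\F_{X}(J\cap\ker\tau)\bigr).
\end{equation}
If $\tau$ is faithful, then $b\mapsto b\otimes_{\tau}I$ is faithful on all of $\LL(\F_{X})$.

\medskip
\noindent\textbf{Standing convention:} subproduct systems are \emph{not} assumed to be faithful, full or separable, and $\M$ need not be unital.

\section{The gauge-invariant uniqueness theorem}\label{sec:main}

\begin{defn}
The \emph{defects} of a covariant representation $T$ are the positive operators
\[
D_{T}(\xi):=\sigma(\langle\xi,\xi\rangle)-T_{n}(\xi)^{*}T_{n}(\xi)\qquad(n\in\Z_{+},\ \xi\in X(n)).
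\]
We call $T$ \emph{strongly injective} if $\sigma(a)$ belongs to the left ideal of $C^{*}(T)$ generated by the defects only when $a=0$.
\end{defn}

An isometric representation of a product system has zero defects, so it is strongly injective if and only if $\sigma$ is injective. In general we have
\begin{equation}\label{eq:defect-module}
D_{T}(\xi a)=\sigma(a)^{*}D_{T}(\xi)\sigma(a)\qquad(a\in\M),
\end{equation}
and the finite sums of defects form a convex cone.

Write $D(\xi)\in\T_{0}(X)$ for the defects of the shifts. For $\xi\in X(n)$ and $x\in X(m)$,
\begin{equation}\label{eq:defect-form}
\langle x,D(\xi)x\rangle=\langle\xi\otimes x,(I-p_{n+m})(\xi\otimes x)\rangle.
\end{equation}
In particular $D(\xi)Q_{0}=0$. Denote by $\delta(\xi)\in\LL(E)$ the restriction of $D(\xi)$ to $E$.

\begin{defn}\label{def:ideals}
Let $\NN$ be the left ideal of $\LL(E)$ generated by the operators $\delta(\xi)$, for all $n\in\Z_{+}$ and $\xi\in X(n)$. Set
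\[
\ZX:=\varphi^{-1}(\NN),\qquad\CX:=\varphi^{-1}\bigl(\overline{\K(E)+\NN}\bigr),\qquad\J_{X}:=\CX\cap\ZX^{\perp}.
\]
\end{defn}

We will see shortly that these are two-sided ideals of $\M$. The following is our main result.

\begin{thm}\label{thm:main}
Let $X$ be a subproduct system. Then $\K(\F_{X}\J_{X})$ is a gauge-invariant ideal of $\T(X)$, and the quotient $\E(X):=\T(X)/\K(\F_{X}\J_{X})$ has the following properties.
\begin{enumerate}
\item The canonical covariant representation in $\E(X)$ is strongly injective.
\item If $T$ is any strongly injective covariant representation that admits a gauge action, then there is a $*$-epimorphism $C^{*}(T)\to\E(X)$ carrying each $T_{n}(\xi)$ to the class of $S_{n}(\xi)$. In particular, a representation of $\E(X)$ is faithful if and only if its covariant representation is strongly injective and admits a gauge action.
\item $\E(X)$ is the $C^{*}$-envelope of $\T_{+}(X)$.
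\end{enumerate}
\end{thm}

In (2) we do not assume that $T$ extends to a $C^{*}$-representation of $\T(X)$. The proof requires some preparation.

\begin{lem}\label{lem:left}
Let $\B\subseteq B(\HH)$ be a $C^{*}$-algebra all of whose states are vector states, and let $\mathcal{D}\subseteq\B_{+}$ be a convex cone. For $b\in\B$ the following are equivalent:
\begin{enumerate}
\item $b$ belongs to the left ideal $N$ generated by $\mathcal{D}$;
\item for every $\e>0$ there is $D\in\mathcal{D}$ with $b^{*}b\le D+\e I$;
\item $b$ vanishes on $\bigcap_{D\in\mathcal{D}}\ker D$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\norm{b-\sum_{i}c_{i}D_{i}}\le\e$, then $\norm{bh}\le\e\norm{h}+\sum_{i}\Vert c_{i}D_{i}^{1/2}\Vert\,\Vert D_{i}^{1/2}h\Vert$ for all $h$. Hence $b^{*}b\le2\e^{2}I+r\sum_{i}D_{i}$ for some $r>0$, and (1) implies (2). Clearly (2) implies (3). If $b\notin N$, then there is a state $\psi$ with $\psi(x^{*}x)=0$ for all $x\in N$ and $\psi(b^{*}b)>0$ \cite[2.9.5]{Dixmier}. A vector implementing $\psi$ violates (3).
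\end{proof}

Given a covariant representation $T$ on $\HH$, let $\HH_{T}$ be the common kernel of its defects. It reduces $\sigma$ by \eqref{eq:defect-module}. Call a closed $\sigma$-invariant subspace $K\subseteq\HH_{T}$ \emph{wandering} if the spaces $\wT_{n}(X(n)\otimes K)$, $n\in\Z_{+}$, are pairwise orthogonal. The next lemma says that such a subspace generates a copy of the Fock space, on which the \emph{adjoints} of the shifts also act correctly, except possibly in degree zero.

\begin{lem}\label{lem:wandering}
Let $K$ be wandering for $T$.
\begin{enumerate}
\item The formula $V(\xi\otimes h):=T_{n}(\xi)h$ defines an isometry $V:\F_{X}\otimes_{\sigma}K\to\HH$, and $T_{n}(\xi)V=V(S_{n}(\xi)\otimes I)$. Consequently $V^{*}D_{T}(\xi)V=D(\xi)\otimes I$.
\item If $n\ge1$, $y\in X(n)\otimes K$ and $\zeta\in E$, then
\[
\wT_{1}\wT_{1}^{*}Vy=Vy\quad\text{and}\quad T_{1}(\zeta)^{*}Vy=V(S_{1}(\zeta)^{*}\otimes I)y.
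\]
\item If $a\in\ZX$, $h\in K$ and $\zeta\in E$, then $T_{1}(\zeta)^{*}\sigma(a)h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use repeatedly that if $A$ is a contraction and $\norm{Ax}=\norm{x}$, then $A^{*}Ax=x$.

(1) For $h\in K$ we have $\Vert\wT_{n}(\xi\otimes h)\Vert=\norm{\xi\otimes h}$, and therefore
\begin{equation}\label{eq:isometric-vector}
\wT_{n}^{*}\wT_{n}(\xi\otimes h)=\xi\otimes h.
\end{equation}
Thus $\wT_{n}$ is isometric on $X(n)\otimes K$, and $V$ is an isometry. The intertwining relation is the multiplicativity of $T$.

(2) View $y$ as an element of $E\otimes X(n-1)\otimes K$, and put $y':=(I_{E}\otimes V)y\in E\otimes_{\sigma}\HH$. Then $\wT_{1}y'=Vy$ and $\norm{y'}=\norm{y}=\norm{Vy}$. Hence $\wT_{1}^{*}Vy=y'$, which gives the first identity. The second follows by applying the adjoint of the map $h\mapsto\zeta\otimes h$.

(3) Let $\xi\in X(n)$ and $y:=\wT_{1}^{*}h$. On $X(n)\otimes E\otimes\HH$ we have
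\[
\wT_{n}(I\otimes\wT_{1})=\wT_{n+1}(p_{n+1}\otimes I),
\]
so the range of $(I\otimes\wT_{1}^{*})\wT_{n}^{*}$ lies in $X(n+1)\otimes\HH$. By \eqref{eq:isometric-vector} this range contains $\xi\otimes y$. It now follows from \eqref{eq:defect-form} that $(\delta(\xi)\otimes I)y=0$. The left ideal $\{b\in\LL(E):(b\otimes I)y=0\}$ therefore contains $\NN$, and $\wT_{1}^{*}\sigma(a)h=(\varphi(a)\otimes I)y=0$.
\end{proof}

Two wandering subspaces are always at our disposal. Let $\LL(\F_{X})$ act on $\HH_{u}$ by its universal representation, and identify $\LL(E)$ with $Q_{1}\LL(\F_{X})Q_{1}$. Every state of $\LL(E)$ is a vector state on $Q_{1}\HH_{u}$. The subspaces
\[
\{h\in Q_{1}\HH_{u}:\NN h=0\}\quad\text{and}\quad\{h\in Q_{1}\HH_{u}:\NN h=\K(E)h=0\}
\]
are invariant under $\M$, by \eqref{eq:defect-module}. Let $K'$ and $K''$, respectively, be their essential parts for the action of $\M$, and let $\tau'$ and $\tau''$ be the representations of $\M$ on them. Lemma \ref{lem:left} gives
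\begin{equation}\label{eq:two-kernels}
\ker\tau'=\ZX,\qquad\ker\tau''=\CX.
\end{equation}
In particular, the three sets of Definition \ref{def:ideals} are ideals. The shifts form a covariant representation on the closure of $\vinf(\M)\HH_{u}$. Both $K'$ and $K''$ are wandering for it, since $S_{n}(\xi)$ maps $Q_{1}\HH_{u}$ into $Q_{n+1}\HH_{u}$. Denote the associated isometries by $V'$ and $V''$.

\begin{prop}\label{prop:compacts}
$\T(X)\cap\K(\F_{X})=\K(\F_{X}\CX)$.
\end{prop}

\begin{proof}
For $h\in K''$ we have $\norm{S_{1}(\zeta)^{*}h}^{2}=(\theta_{\zeta,\zeta}h,h)=0$. Together with Lemma \ref{lem:wandering}, this shows that $bV''=V''(b\otimes I)$ for all $b\in\T(X)$. If $k\in\K(\F_{X})$, then $Q_{1}S_{n}(\xi)^{*}k^{*}kS_{n}(\xi)Q_{1}\in\K(E)$ for all $\xi$, so that $kV''=0$. Thus every $k\in\T(X)\cap\K(\F_{X})$ satisfies $k\otimes_{\tau''}I=0$. By \eqref{eq:kernel} and \eqref{eq:two-kernels}, it belongs to $\K(\F_{X}\CX)$.

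For the converse, define a positive contraction $\Psi:\LL(E)\to\LL(\F_{X})$ by letting $\Psi(c)$ be zero on $X(0)$, and the compression of $c\otimes I_{E^{\otimes(m-1)}}$ on $X(m)$, $m\ge1$. Since $\Psi(\theta_{\zeta,\eta})=S_{1}(\zeta)S_{1}(\eta)^{*}$, we have $\Psi(\K(E))\subseteq\T(X)$. Since $p_{n+m}\le p_{n+1}\otimes I$ for $m\ge1$, equation \eqref{eq:defect-form} gives $\Psi(\delta(\xi))\le D(\xi)$.

Let $a\in\CX$ and $\e>0$. By Lemma \ref{lem:left} there are $k\in\K(E)_{+}$ and finitely many $\xi_{i}$ with $\varphi(a^{*}a)\le k+\sum_{i}\delta(\xi_{i})+\e I$. Consider the selfadjoint element
\[
b:=\vinf(a^{*}a)-\Psi(k)-\sum_{i}D(\xi_{i})\in\T_{0}(X).
\]
Applying $\Psi$ to the inequality, we get $b(I-Q_{0})\le\e I$. On the other hand, $bQ_{0}=\vinf(a^{*}a)Q_{0}$. Hence
\[
\vinf((a^{*}a-\e)_{+})Q_{0}=(b-\e)_{+}\in\T(X).
\]
Letting $\e\to0$ and taking linear combinations, we obtain $\vinf(\CX)Q_{0}\subseteq\T(X)$. It remains to note that $\theta_{\xi a,\eta}=S_{n}(\xi)\vinf(a)Q_{0}S_{m}(\eta)^{*}$ for $\xi\in X(n)$ and $\eta\in X(m)$.
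\end{proof}

Thus $\K(\F_{X}\J_{X})$ is an ideal of $\T(X)$ contained in $\I$. It is gauge invariant, because the gauge action is implemented by unitaries in $\LL(\F_{X})$.

\begin{prop}\label{prop:injective}
Suppose that $\mathcal{G}=\K(\F_{X}\J_{X})$, or that $\ZX=\{0\}$ and $\mathcal{G}=\I$. Then the canonical covariant representation in $\T(X)/\mathcal{G}$ is strongly injective.
\end{prop}

\begin{proof}
Assume that the class of $\vinf(a)$ lies in the left ideal generated by the defects, and let $\e>0$. By Lemma \ref{lem:left} there is an element $b=\vinf(a^{*}a)-\sum_{i}D(\xi_{i})$ with $b\le\e I$ modulo $\mathcal{G}$. In other words, $c:=(b-\e)_{+}\in\mathcal{G}$. Both $b$ and $c$ commute with all $Q_{n}$. Moreover,
\begin{equation}\label{eq:normed}
\norm{cQ_{n}}=\norm{cQ_{n}\otimes_{\tau'}I}\qquad(n\in\Z_{+}).
\end{equation}
In the first case this follows from \eqref{eq:kernel}, since $cQ_{n}\in\K(\F_{X}\J_{X})$ and $\J_{X}\cap\ker\tau'=\{0\}$. In the second case $\tau'$ is faithful.

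By Lemma \ref{lem:wandering}, (1), we have $V'^{*}bV'=b\otimes I$. The isometry $V'$ maps $X(n)\otimes K'$ into $Q_{n+1}\HH_{u}$, on which $b\le\e+\norm{cQ_{n+1}}$. So the same bound holds for $b\otimes I$ on $X(n)\otimes K'$, and \eqref{eq:normed} yields
\[
\norm{cQ_{n}}\le\norm{cQ_{n+1}}\qquad(n\in\Z_{+}).
\]
This nondecreasing sequence tends to zero because $c\in\I$. In particular $cQ_{0}=0$, which means that $\norm{a}^{2}\le\e$. Therefore $a=0$.
\end{proof}

\begin{lem}\label{lem:vacuum}
If $T$ is strongly injective and admits a gauge action, then $C^{*}(T)$ has a faithful nondegenerate representation with a wandering subspace on which $\M$ acts faithfully.
\end{lem}

\begin{proof}
Let $C^{*}(T)$ act on $\HH$ by its universal representation. By Lemma \ref{lem:left}, $\M$ acts faithfully on $\HH_{T}$. Now let $x\in C^{*}(T)$ act on $L^{2}(\TT,\HH)$ as multiplication by $\lambda\mapsto\beta_{\lambda}(x)$, and take the subspace of constant functions with values in $\HH_{T}$.
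\end{proof}

\begin{lem}\label{lem:cover}
The quotient of $\T(X)$ by a gauge-invariant ideal is a $C^{*}$-cover of $\T_{+}(X)$ if and only if its canonical covariant representation is strongly injective.
\end{lem}

\begin{proof}
Denote the quotient map by $q$ and the covariant representation by $T$. If $T$ is strongly injective, Lemmas \ref{lem:vacuum} and \ref{lem:wandering} give an isometry $V$ and a faithful representation $\tau$ of $\M$ with $V^{*}q(x)V=x\otimes_{\tau}I$ for $x\in\T_{+}(X)$. So $q$ is completely isometric on $\T_{+}(X)$.

Conversely, assume that $q$ is completely isometric on $\T_{+}(X)$ and that $\sigma(a^{*}a)\le\sum_{i}D_{T}(\xi_{i})+\e I$, where $\xi_{i}\in X(n_{i})$. Put $g:=\sum_{i}\langle\xi_{i},\xi_{i}\rangle$ and $r:=\norm{g}$. For a contraction $u\in\M$, let $x$ be the column over $\T_{+}(X)$ with entries $\vinf(au)$, $\vinf((r-g)^{1/2}u)$ and all $S_{n_{i}}(\xi_{i}u)$. Then
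\[
x^{*}x=\vinf(u)^{*}\Bigl(\vinf(a^{*}a)-\sum_{i}D(\xi_{i})+rI\Bigr)\vinf(u).
\]
Consequently,
\[
\norm{u^{*}(a^{*}a+r)u}=\norm{x^{*}xQ_{0}}\le\norm{x}^{2}=\norm{q(x)}^{2}\le\e+r.
\]
Letting $u$ run through an approximate identity gives $\norm{a}^{2}\le\e$. By Lemma \ref{lem:left}, $T$ is strongly injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (1) is contained in Proposition \ref{prop:injective}.

(2) By Lemma \ref{lem:vacuum} we may assume that $T$ acts on $\HH$ with a wandering subspace $K$ on which $\sigma$ is faithful. Let $V$ be the associated isometry. Given a formal $*$-polynomial $f$, without constant term, in elements of $\M$ and $E$, write $f(T)$ and $f(S)$ for its values in $C^{*}(T)$ and $\T(X)$. We prove two estimates.

The closed span $K_{1}$ of $\sigma(\ZX)K$ is wandering, and the representation $\tau_{1}$ of $\M$ on it has kernel $\ZX^{\perp}$. By the three parts of Lemma \ref{lem:wandering}, $f(T)V=V(f(S)\otimes I)$ on $\F_{X}\otimes K_{1}$. Thus
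\begin{equation}\label{eq:first}
\norm{f(S)\otimes_{\tau_{1}}I}\le\norm{f(T)}.
\end{equation}

Next, let $\mathcal{Y}$ be the closed span of the operators $Y(k\otimes I)$, where $Y:\F_{X}\otimes K\to\HH$ is bounded and $k\in\K(\F_{X})$. We claim that
\[
\Delta(f):=f(T)V-V(f(S)\otimes I)\in\mathcal{Y}.
\]
Since $\Delta(fg)=f(T)\Delta(g)+\Delta(f)(g(S)\otimes I)$, it suffices to consider the generators and their adjoints. By Lemma \ref{lem:wandering}, $\Delta$ vanishes on $\M$ and on $E$, while $\Delta(\zeta^{*})=\Delta(\zeta^{*})(Q_{0}\otimes I)$ for $\zeta\in E$. As $E$ is essential, we can write $\zeta=a\eta$ with $a\in\M$ and $\eta\in E$. Then $\Delta(\zeta^{*})=\Delta(\eta^{*})(Q_{0}\vinf(a^{*})\otimes I)$, and $Q_{0}\vinf(a^{*})\in\K(\F_{X})$. This proves the claim.

Let $(u_{i})$ be an approximate identity for $\K(\F_{X})$. The claim implies that $\Delta(f)((I-u_{i})\otimes I)\to0$ in norm. As $\sigma$ is faithful on $K$, we obtain
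\begin{equation}\label{eq:second}
\norm{f(S)+\K(\F_{X})}=\lim_{i}\norm{V\bigl(f(S)(I-u_{i})\otimes I\bigr)}\le\norm{f(T)}.
\end{equation}

By Proposition \ref{prop:compacts} and \eqref{eq:kernel}, the $*$-homomorphism $b\mapsto(b+\K(\F_{X}),\,b\otimes_{\tau_{1}}I)$ on $\T(X)$ has kernel $\K(\F_{X}(\CX\cap\ZX^{\perp}))=\K(\F_{X}\J_{X})$. So \eqref{eq:first} and \eqref{eq:second} say that the norm of $f(S)$ in $\E(X)$ is at most $\norm{f(T)}$. This gives the required epimorphism. If $T$ comes from a representation of $\E(X)$, the epimorphism is a left inverse of that representation. Together with (1), this proves the last statement of (2).

(3) By (1) and Lemma \ref{lem:cover}, $\E(X)$ is a $C^{*}$-cover, so it maps canonically onto $\env(\T_{+}(X))$. The gauge action of $\T_{+}(X)$ extends to the envelope, whose covariant representation is therefore strongly injective by Lemma \ref{lem:cover}. Now (2) supplies the inverse map.
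\end{proof}

\begin{cor}\label{cor:between}
For every subproduct system there are canonical surjections
\[
\T(X)\longrightarrow\env(\T_{+}(X))\longrightarrow\OO(X).
\]
The first is injective if and only if $\J_{X}=\{0\}$. The second is injective if and only if $\ZX=\{0\}$.
\end{cor}

\begin{proof}
Only the last statement remains to be proved. If $\ZX=\{0\}$, then $\OO(X)$ maps canonically onto $\E(X)$, by Proposition \ref{prop:injective} and Theorem \ref{thm:main}, (2). If $0\ne a\in\ZX$, then $a\in\CX\setminus\J_{X}$, so that $\vinf(a)Q_{0}$ belongs to $\I$ but not to $\K(\F_{X}\J_{X})$.
\end{proof}

The condition $\ZX=\{0\}$ thus plays the role that faithfulness plays for product systems. Under it, Theorem \ref{thm:main} is a gauge-invariant uniqueness theorem for $\OO(X)$ itself. In general, $\E(X)$ is related to $\OO(X)$ as Katsura's algebra is related to Pimsner's.

\section{Examples}\label{sec:examples}

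\begin{example}
For a product system all $\delta(\xi)$ vanish. Hence $\ZX=\ker\varphi$, $\CX=\varphi^{-1}(\K(E))$, and $\J_{X}$ is Katsura's ideal. For essential correspondences, Theorem \ref{thm:main} therefore contains \cite[Proposition 7.14]{Katsura07} and \cite[Theorem 3.7]{KatsoulisKribs}.
\end{example}

When $\M=\CC$, the ideal $\ZX$ is either $\{0\}$ or $\CC$, and we obtain a dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $X$ be a subproduct system of Hilbert spaces of arbitrary dimension. If some finite sum of operators $\delta(\xi)$ is invertible, then $\env(\T_{+}(X))=\T(X)$. Otherwise, $\env(\T_{+}(X))=\OO(X)$. When $\dim E<\infty$, the second alternative occurs if and only if there is $0\ne e\in E$ such that
\begin{equation}\label{eq:free-letter}
X(n)\otimes e\subseteq X(n+1)\qquad(\forall n\in\Z_{+}).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:left}, $\ZX=\CC$ if and only if some finite sum is invertible, so Corollary \ref{cor:between} applies. If $\dim E<\infty$, no such sum is invertible precisely when all $\delta(\xi)$ have a common null vector $e\ne0$. By \eqref{eq:defect-form}, this is \eqref{eq:free-letter}.
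\end{proof}

The finite-dimensional case covers all homogeneous ideals in finitely many noncommuting variables. For monomial ideals, the defects and condition \eqref{eq:free-letter} appear already in \cite{KakariadisShalit}, where the envelope is determined under additional hypotheses.

\begin{example}
Suppose that $X(2)$ consists of symmetric tensors and that $2\le\dim E\le\infty$. For a unit vector $e$ we have $\delta(e)\ge\frac{1}{2}(I-\theta_{e,e})$, since $I-p_{2}$ dominates the antisymmetrization. If $e_{1},e_{2}$ are orthonormal, then $\delta(e_{1})+\delta(e_{2})\ge\frac{1}{2}I$. So the envelope is $\T(X)$, in accordance with \cite{Arveson,DRS}. This also explains the failure of uniqueness in \cite[Example 2.3]{Viselter12}: the quotients considered there are injective on $\M$, but not strongly injective.
\end{example}

\begin{example}[Markov chains]\label{exa:Markov}
Let $P$ be an irreducible stochastic matrix on a countable set $\Omega$, and let $\M:=c_{0}(\Omega)$, with minimal projections $1_{i}$. Consider the associated subproduct system (\cite[Example 3.8]{Viselter12}; we index as in \cite{DorOnMarkiewicz}). The fiber $X(n)$ is the closed span of pairwise orthogonal elements $f_{ij}^{n}=1_{i}f_{ij}^{n}1_{j}$, one for each pair with $P_{ij}^{n}>0$. They satisfy $\langle f_{ij}^{n},f_{ij}^{n}\rangle=1_{j}$ and
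\[
f_{ij}^{n+m}=\sum_{k}\Bigl(\frac{P_{ik}^{n}P_{kj}^{m}}{P_{ij}^{n+m}}\Bigr)^{1/2}f_{ik}^{n}\otimes f_{kj}^{m}.
\]
Call $k$ a predecessor of $j$ if $P_{kj}>0$. Let $\Omega_{0}$ be the set of states that are the only predecessor of some state.
\end{example}

\begin{prop}
In Example \ref{exa:Markov} we have $\J_{X}\subseteq c_{0}(\Omega_{0})$, with equality if the rows of $P$ are finitely supported. In particular, if every state has at least two predecessors, then $\env(\T_{+}(X))=\T(X)$.
\end{prop}

\begin{proof}
Fix $k$. The corner $\varphi(1_{k})\LL(E)\varphi(1_{k})$ is the algebra of bounded functions on $\{j:P_{kj}>0\}$, and its intersection with $\K(E)$ consists of the functions vanishing at infinity. The operator $\delta(f_{ik}^{n})$ lies in this corner, and is the function
\[
j\mapsto1-P_{ik}^{n}P_{kj}/P_{ij}^{n+1}.
\]
Suppose that $j$ has a second predecessor $l$. Choose paths from $j$ to $k$ and from $j$ to $l$, of lengths $a$ and $b$. For $n:=(a+1)(b+1)-1$ both $P_{jk}^{n}$ and $P_{jl}^{n}$ are positive, so $\delta(f_{jk}^{n})$ is positive at $j$.

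If $1_{k}\in\CX$, then by Lemma \ref{lem:left} and \eqref{eq:defect-module}, some finite sum of operators $\delta(\xi1_{k})$ is bounded below off a finite set. If also $k\notin\Omega_{0}$, we can add finitely many terms to make it bounded below everywhere, so that $1_{k}\in\ZX$. This proves the inclusion.

Conversely, if $k$ is the only predecessor of $j$, then $X(n)\otimes f_{kj}^{1}\subseteq X(n+1)$ for all $n$. Hence $\NN f_{kj}^{1}=0$ and $1_{k}\notin\ZX$. If the $k$th row is finitely supported, then $1_{k}\in\CX$, and so $1_{k}\in\J_{X}$.
\end{proof}

The case of finite $\Omega$ was studied in \cite{DorOnMarkiewicz,CDHLZ}. The last statement applies to every irreducible random walk on a countable group whose step distribution is not a point mass. It thus removes the assumptions of laziness and finite support from the computation of the envelope in \cite{DGP}.

\section{Tame subproduct systems}\label{sec:tame}

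A nondegenerate $C^{*}$-representation of $\T(X)$, with covariant representation $T$, is \emph{essential} if every $\wT_{n}$ has dense range, and \emph{fully coisometric} if $\wT_{1}\wT_{1}^{*}=I$. For faithful $X$, representations of both kinds annihilate $\I$ \cite[Theorem 4.3]{Viselter12}. Viselter calls $X$ \emph{tame} if $\I$ is the intersection of the kernels of the fully-coisometric representations. He deduced from \cite{Hirshberg,Skeide} and Katsura's theorem that faithful product systems are tame. He conjectured that subproduct systems are tame under mild, unspecified, hypotheses, at least when essential representations are used \cite[Conjecture 4.7]{Viselter12}. We show that in the separable case $\ZX=\{0\}$ is a sufficient hypothesis, whereas faithfulness is not.

\begin{thm}\label{thm:tame}
If $\M$ and $E$ are separable and $\ZX=\{0\}$, then $X$ is faithful and tame.
\end{thm}

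\begin{proof}
By Proposition \ref{prop:injective}, $\M$ embeds in $\OO(X)$. If $a$ acts as zero on some $X(n)$, then $\vinf(a)\in\I$, and so $a=0$. Hence $X$ is faithful.

Let $(k_{j})$ be an increasing approximate identity for $\K(E)$, and put $h_{j}:=\Psi(k_{j})\in\T(X)$, with $\Psi$ as in the proof of Proposition \ref{prop:compacts}. In every representation of $\T(X)$ the image of $h_{j}$ is $\wT_{1}(k_{j}\otimes I)\wT_{1}^{*}$, which increases to $\wT_{1}\wT_{1}^{*}$. Let $\Sigma$ be the weak$^{*}$ compact set of positive contractive functionals on $\T(X)$ that vanish on $\I$. For a monomial $b$ and $\e>0$, the set
\[
U(b,\e):=\{\psi\in\Sigma:\psi(b^{*}(I-h_{j})b)<\e\text{ for some }j\}
\]
is open in $\Sigma$. We show that it is dense.

By Lemma \ref{lem:vacuum} there is a representation $\pi$ of $\T(X)$, vanishing on $\I$, with a wandering subspace $K$ on which $\M$ acts faithfully. Let $V$ be the associated isometry. Fix $\psi\in\Sigma$ and a finite set $F$ of monomials containing $b$, and let $n$ exceed their lengths. Put $R:=I-Q_{0}-\cdots-Q_{n-1}$. By Lemma \ref{lem:wandering}, if $x\in R\F_{X}\otimes K$ and $c\in F$, then $\pi(c)Vx=V(c\otimes I)x$, and this vector is fixed by $\wT_{1}\wT_{1}^{*}$.

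Consider the functionals $\omega_{x}(c):=((c\otimes I)x,x)$, for $x$ in the unit ball of $R\F_{X}\otimes K$. If $c\in\T(X)$ is selfadjoint and $\omega_{x}(c)\le1$ for all such $x$, then $RcR\le I$. By \cite[Proposition 2.10]{Viselter12}, $\OO(X)$ is the image of $\T(X)$ in a quotient of a larger algebra in which all $Q_{m}$ vanish. Hence $c\le I$ modulo $\I$, and $\psi(c)\le1$. By the Hahn-Banach theorem, $\psi$ can therefore be approximated on $F$ by convex combinations $\sum_{i}t_{i}\omega_{x_{i}}$. The functional $\sum_{i}t_{i}(\pi(\cdot)Vx_{i},Vx_{i})$ agrees with such a combination on $F$, and it belongs to $U(b,\e)$. This proves density.

Let $b$ run through a countable total set of monomials, and $\e$ through the positive rationals. By Baire's theorem the intersection of the sets $U(b,\e)$ is dense in $\Sigma$, so it separates the points of $\OO(X)$. The GNS representation of each of its elements is fully coisometric.
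\end{proof}

\begin{example}
Take the alphabet $\{0,0',v,v',a_{1},a_{2},\ldots\}$. Let $W$ be the set of words $a_{k_{1}}\cdots a_{k_{m}}$ with $m\ge0$ and $k_{1}>\cdots>k_{m}$. Whenever $w\in W$ and $x$ is a letter with $wx\notin W$, forbid the word $vwx$ unless $x=0$, and forbid $v'wx$ unless $x=0'$. Let $X(n)$ have as orthonormal basis the words of length $n$ with no forbidden subword. This is a faithful subproduct system of separable Hilbert spaces. It is even mixing, in the sense that any two admissible words can be joined by a word of any positive length.

Write $S_{x}$ for the shift of the letter $x$. The operator $e:=S_{v}^{*}S_{v}S_{v'}^{*}S_{v'}$ is the projection onto $\ell_{2}(W)$. As $W$ contains words of every length, $e\notin\I$. We claim that $\pi(e)=0$ for every essential representation $\pi$.

The operator $e_{k}:=S_{a_{k}}^{*}eS_{a_{k}}$ projects onto the span of the words in $W$ whose indices are all smaller than $k$. We have $e_{k}S_{a_{l}}=S_{a_{l}}e_{l}$ for $l<k$, and $e_{k}S_{x}=0$ for all other letters $x$. Since the ranges of the operators $\pi(S_{x})$ are total, induction on $k$ gives $\pi(e_{k})=0$. Finally, $eS_{a_{k}}=S_{a_{k}}e_{k}$ and $eS_{x}=0$ for the remaining letters, so $\pi(e)=0$. Thus $X$ is not tame, even in the weaker sense of essential representations.
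\end{example}

\section{\texorpdfstring{$K$}{K}-theory}\label{sec:K}

In this section all fibers are finite-dimensional Hilbert spaces. Then $\I$ is the algebra $\KK$ of compact operators \cite[Corollary 3.2]{Viselter12}, and we have the \emph{Toeplitz extension}
\begin{equation}\label{eq:Toeplitz}
0\to\KK\to\T(X)\to\OO(X)\to0.
\end{equation}
For product systems it is a semi-split extension of nuclear algebras, and $\T(X)$ is $KK$-equivalent to $\CC$ \cite{Pimsner}. We use freely that semi-split extensions of separable $C^{*}$-algebras have six-term exact sequences in $KK$-theory, and that the Cuntz algebra $\OO_{2}$ is $KK$-equivalent to zero \cite{Blackadar}. Unadorned tensor products of $C^{*}$-algebras are minimal.

\subsection{Realization of all \texorpdfstring{$KK$}{KK}-types}

\begin{thm}\label{thm:universal}
For every separable $C^{*}$-algebra $A$ there is a faithful subproduct system $X$ of Hilbert spaces, with $\dim E=3$, such that:
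\begin{enumerate}
\item $\OO(X)$ is $KK$-equivalent to $A$, and $\T(X)$ is $KK$-equivalent to $\CC\oplus A$;
\item $A\otimes\KK$ is isomorphic to an ideal of a quotient of $\OO(X)$;
\item $\OO(X)$ is nuclear if and only if $A$ is nuclear.
\end{enumerate}
\end{thm}

Denote by $L_{1},\ldots,L_{d}$ the left creation operators on the full Fock space $\F_{\CC^{d}}$. The next lemma uses one additional letter to turn a graded left module into part of a subproduct system.

\begin{lem}\label{lem:marker}
Let $H=\bigoplus_{n\ge0}H_{n}$ be a graded Hilbert space with $\dim H_{0}=1$. Let $t_{1},\ldots,t_{d}$ be operators of degree one such that $\sum_{i}t_{i}t_{i}^{*}$ is the projection onto $H_{0}^{\perp}$. Then there is a faithful subproduct system $X$, with $\dim E=d+1$ and $\F_{X}\cong\F_{\CC^{d}}\oplus H$, such that $\T(X)$ is generated by $\KK$ and the operators $L_{i}\oplus t_{i}$.
\end{lem}

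\begin{proof}
Fix a unit vector $h_{0}\in H_{0}$, and define $c_{n}:(\CC^{d})^{\otimes n}\to H_{n}$ by $e_{i_{1}}\otimes\cdots\otimes e_{i_{n}}\mapsto t_{i_{1}}\cdots t_{i_{n}}h_{0}$. Then $c_{n+1}(e_{i}\otimes y)=t_{i}c_{n}y$. So each $c_{n}$ is a coisometry, and the spaces $H_{n}':=(\ker c_{n})^{\perp}$ satisfy $H_{n+1}'\subseteq\CC^{d}\otimes H_{n}'$. It follows that
\[
X(n):=(\CC^{d})^{\otimes n}\oplus(H_{n-1}'\otimes\omega)\qquad(n\ge1)
\]
defines a subproduct system with $E=\CC^{d}\oplus\CC\omega$. If $H_{n}'\otimes\omega$ is identified with $H_{n}$ through $c_{n}$, then $S_{1}(e_{i})=L_{i}\oplus t_{i}$, while $S_{1}(\omega)$ has rank one.
\end{proof}

Write $\F:=\F_{\CC^{2}}$, and let $l_{1},l_{2}$ be the images of $L_{1},L_{2}$ in the Calkin algebra. They generate a copy of $\OO_{2}$, which we grade by its gauge action. The following lemma rests on Voiculescu's theorem that cones are quasidiagonal \cite{Voiculescu}.

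\begin{lem}\label{lem:cone}
Let $C$ be the unitization of the cone over a separable $C^{*}$-algebra, with the trivial grading. There is a degree-preserving completely positive contraction $\Theta:C\otimes\OO_{2}\to B(\F)$ that induces a unital injective $*$-homomorphism into the Calkin algebra.
\end{lem}

\begin{proof}
Let $C_{0}$ be the cone. By quasidiagonality there is an asymptotically multiplicative and asymptotically isometric sequence of completely positive contractions $\psi_{j}$ from $C_{0}$ to matrix algebras. Adding zero blocks, we may assume that the sizes are powers of $2$. Let $(\gamma_{s})_{s\in[0,1]}$ be a homotopy of endomorphisms of $C_{0}$ from $0$ to the identity. For $j=1,2,\ldots$ in turn, list the unitizations of the maps $\psi_{j}\circ\gamma_{s}$ for $s=0,\frac{1}{j},\ldots,1,\ldots,\frac{1}{j},0$. This produces unital completely positive maps $\phi_{m}:C\to M_{2^{k_{m}}}\subseteq M_{2^{\infty}}$, $m\ge1$, such that
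\begin{equation}\label{eq:slow}
\norm{\phi_{m}(cc')-\phi_{m}(c)\phi_{m}(c')}\to0,\qquad\norm{\phi_{m+1}(c)-\phi_{m}(c)}\to0,
\end{equation}
and $\limsup_{m}\norm{\phi_{m}(c)}>0$ for $c\ne0$. For $n\ge k$, we let $M_{2^{k}}$ act on the \emph{last} $k$ factors of $(\CC^{2})^{\otimes n}$.

The Choi-Effros theorem, followed by averaging over $\TT$, gives a degree-preserving unital completely positive lifting $\theta:\OO_{2}\to C^{*}(L_{1},L_{2})$. Identify the sum of the levels $n\ge k_{m}$ of $\F$ with $\F\otimes(\CC^{2})^{\otimes k_{m}}$, and define there $\Theta_{m}(c\otimes y):=\theta(y)\otimes\phi_{m}(c)$.

Choose integers $n_{0}<n_{1}<\cdots$ with $n_{m-1}\ge k_{m}+m$ and $n_{m}-n_{m-1}\to\infty$. Let $\chi_{m}$ be the square root of the tent function that equals $1$ at $n_{m}$ and vanishes outside $(n_{m-1},n_{m+1})$. With $N$ the number operator, set
\[
\Theta(z):=\sum_{m}\chi_{m}(N)\Theta_{m}(z)\chi_{m}(N),\qquad\widehat{c}:=\Theta(c\otimes1).
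\]
Then $\Theta$ is a degree-preserving completely positive contraction.

On the $n$th level at most two indices $m$ contribute, and they are consecutive. As $n\to\infty$, both $m$ and $n-k_{m}$ tend to infinity, and $\sup_{m}|\chi_{m}(n+1)-\chi_{m}(n)|\to0$. By \eqref{eq:slow}, $\widehat{c}$ acts on this level as $\phi_{m}(c)+o(1)$. Recall also that $\theta(l_{\mu}l_{\nu}^{*})-L_{\mu}L_{\nu}^{*}$ is compact for all words $\mu,\nu$. It follows that the norms on the $n$th level of the homogeneous operators
\[
\widehat{1}-I,\qquad\widehat{cc'}-\widehat{c}\,\widehat{c'},\qquad L_{i}\widehat{c}-\widehat{c}L_{i},\qquad\Theta(c\otimes l_{\mu}l_{\nu}^{*})-L_{\mu}L_{\nu}^{*}\widehat{c}
\]
tend to zero, so these operators are compact. Hence $\Theta$ induces a unital $*$-homomorphism, which is injective on $C$. Since $\OO_{2}$ is simple and nuclear, every ideal of $C\otimes\OO_{2}$ has the form $J\otimes\OO_{2}$. The homomorphism is therefore injective.
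\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By a grading we mean a circle action. We first replace $A$ by a suitable graded algebra $B$, and then apply the two lemmas.

\emph{Step 1.} Fix a sequence $z\in\{1,2\}^{\mathbb{N}}$ that is not eventually periodic. Let $\Lambda$ be the set of sequences obtained from $z$ by deleting a finite prefix and attaching another one. The difference between the lengths of the two prefixes is well defined, and it grades $\ell_{2}(\Lambda)$. The isometries $r_{1},r_{2}$ that attach the letters $1,2$ have degree one and generate $\OO_{2}$. With $A^{+}$ the unitization of $A$, define the graded algebra
\[
P:=A\otimes\KK(\ell_{2}(\Lambda))+1\otimes C^{*}(r_{1},r_{2})\subseteq A^{+}\otimes B(\ell_{2}(\Lambda)).
\]
It is an extension of $\OO_{2}$ by $A\otimes\KK$, so it is $KK$-equivalent to $A$.

Let $(a_{n})_{n\ge1}$ be selfadjoint contractions generating $A$, and let $q_{n}$ be the rank-one projection associated with $1^{n}2z\in\Lambda$. Put $b:=\sum_{n}2^{-n}a_{n}\otimes q_{n}$ and $w:=e^{ib}$. Then $w$ is a unitary of degree zero. The algebra $C^{*}(r_{1},r_{2},w)$ contains $b$, and cutting $b$ by the range projection of $r_{1}^{n}r_{2}$ shows that it contains $a_{n}\otimes q_{n}$. Any basis vector can be moved to any other by some $r_{\mu}r_{\nu}^{*}$. Consequently $C^{*}(r_{1},r_{2},w)=P$.

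\emph{Step 2.} Let $s_{1},s_{2}$ generate another copy of $\OO_{2}$, give $R:=P\otimes\OO_{2}$ the total grading, and set
\[
B:=\{f\in C([0,1],R):f(0)\in1\otimes\OO_{2},\ f(1)\in P\otimes1\}.
\]
Denote by $x_{1},\ldots,x_{6}\in B$ the functions
\[
(t/2)^{1/2}r_{i},\qquad(t/2)^{1/2}wr_{i},\qquad(1-t)^{1/2}s_{i}\qquad(i=1,2).
\]
They have degree one, and $\sum_{j}x_{j}x_{j}^{*}=1$. The $C^{*}$-algebra they generate contains $C[0,1]$ and has the same fibers as $B$, so it equals $B$.

Evaluation at $1$ is a surjection $B\to P$, with the completely positive section $p\mapsto(t\mapsto tp\otimes1)$. Its kernel is an extension of $\OO_{2}$ by $C_{0}((0,1),P\otimes\OO_{2})$, and so it is $KK$-equivalent to zero. Hence $B$ is $KK$-equivalent to $A$. Clearly $B$ is nuclear if and only if $A$ is.

\emph{Step 3.} We embed $B$ in an algebra $C\otimes\OO_{2}$ as in Lemma \ref{lem:cone}. Let $v_{1},v_{2}$ generate a further copy of $\OO_{2}$, and give $D:=R\otimes C^{*}(v_{1},v_{2})$ the \emph{trivial} grading. The element $u:=\sum_{j}v_{j}^{*}\otimes l_{j}$ of $D\otimes C^{*}(l_{1},l_{2})$ is a unitary of degree one that commutes with $R$. Its spectrum is rotation invariant, and hence is $\TT$. Composing the orbit map $R\to R\otimes C(\TT)$ with the functional calculus of $u$, we obtain a degree-preserving unital embedding
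\[
\rho:R\to D\otimes\OO_{2},\qquad\rho(x)=xu^{k}\quad\text{for }x\text{ of degree }k.
\]
The unitary $g:=\sum_{i}\rho(s_{i})l_{i}^{*}=\sum_{i,j}s_{i}v_{j}^{*}\otimes l_{j}l_{i}^{*}$ satisfies $gl_{i}=\rho(s_{i})$. It lies in a degree-zero subalgebra isomorphic to $\OO_{2}\otimes\OO_{2}\otimes M_{2}\cong\OO_{2}$, whose unitary group is connected. Choose there a path of unitaries $(g_{t})_{t\in[-1,0]}$ from $1$ to $g$.

For $f\in B$, let $\iota(f)(t)$ be $\rho(f(t))$ if $t\in[0,1]$, and the image of $f(0)$ under the homomorphism $s_{i}\mapsto g_{t}l_{i}$ if $t\in[-1,0]$. Then $\iota$ is a degree-preserving unital embedding of $B$ in $C\otimes\OO_{2}$, where
\[
C:=\{c\in C([-1,1],D):c(-1)\in\CC1\}.
\]
By Lemma \ref{lem:cone}, the map $\Theta\circ\iota$ embeds $B$ in the Calkin algebra of $\F$. The resulting extension of $B$ by $\KK$ is semi-split. Its class in $KK^{1}(B,\CC)$ is zero, being pulled back from $KK^{1}(C\otimes\OO_{2},\CC)=0$.

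\emph{Step 4.} The operators $y_{j}:=\Theta(\iota(x_{j}))$ have degree one, and $y:=\sum_{j}y_{j}y_{j}^{*}$ is a compact perturbation of $I$ of degree zero. Choose $n'$ so that $y$ is invertible on the sum of the levels above $n'$. Define $(t_{1},\ldots,t_{6})$ to be $(y^{-1/2}y_{j})_{j}$ on the levels $n\ge n'$, and $(L_{1},L_{2},0,0,0,0)$ on the levels $n<n'$. Then $t_{j}$ lifts $x_{j}$, and $\sum_{j}t_{j}t_{j}^{*}$ is the projection onto the complement of the vacuum.

To reduce the number of operators to two, relabel the $t_{j}$ by six words of length $4$ over $\{1,2\}$ that begin with $1$. Put $t_{\mu}:=0$ for all other words $\mu$ of length $4$. Let
\[
H:=\bigoplus_{k=0}^{3}(\CC^{2})^{\otimes k}\otimes\F=\CC^{15}\otimes\F,
\]
where the $n$th level of $\F$ in the $k$th summand has degree $4n+k$. For $i=1,2$, define
\[
t_{i}'(e_{\nu}\otimes f):=\begin{cases}e_{i\nu}\otimes f&|\nu|<3,\\ e_{\emptyset}\otimes t_{i\nu}f&|\nu|=3.\end{cases}
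\]
These operators satisfy the assumptions of Lemma \ref{lem:marker} with $d=2$. Let $X$ be the resulting subproduct system.

The operator $\Pi:=I-t_{2}'^{*}t_{2}'$ is the projection onto the summand $k=3$. The truncated creation operators $t_{i}'(I-\Pi)$ generate $M_{15}\otimes I$. Hence $t_{1}',t_{2}'$ generate $M_{15}(B)$ modulo $\KK$, and $\OO(X)$ is a subalgebra of $\OO_{2}\oplus M_{15}(B)$ that projects onto both summands. It contains the image of $I-S_{1}(e_{2})^{*}S_{1}(e_{2})=0\oplus\Pi$, which is full in $0\oplus M_{15}(B)$. Therefore
\[
\OO(X)\cong\OO_{2}\oplus M_{15}(B),
\]
and all the assertions about $\OO(X)$ follow from Steps 1 and 2. By Step 3, the extension \eqref{eq:Toeplitz} is semi-split with class zero. So $\T(X)$ is $KK$-equivalent to $\KK\oplus\OO(X)$, and hence to $\CC\oplus A$.
\end{proof}

\begin{cor}
Any two countable Abelian groups are the $K$-groups of a nuclear algebra $\OO(X)$ with $\dim E=3$. The universal coefficient theorem holds for all separable nuclear $C^{*}$-algebras if and only if it holds for the nuclear algebras of this form.
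\end{cor}

\subsection{A quadratic system with no six-term exact sequence}

The construction above gives no control on the number of relations. We now show that finiteness of the presentation does not restore Pimsner's results. Recall that $X$ is \emph{quadratic} if $X(n)=\bigcap_{i}E^{\otimes i}\otimes X(2)\otimes E^{\otimes(n-i-2)}$ for all $n\ge2$.

\begin{thm}\label{thm:quadratic}
There is a faithful quadratic subproduct system $X$ of finite-dimensional Hilbert spaces such that:
\begin{enumerate}
\item the extension \eqref{eq:Toeplitz} is not semi-split, and $\T(X)$ is not exact;
\item for some separable $C^{*}$-algebra $D$, the sequence
\[
KK(D,\KK)\to KK(D,\T(X))\to KK(D,\OO(X))
\]
is not exact;
\item $\OO(X)$ is not $KK$-equivalent to any nuclear $C^{*}$-algebra. In particular, it does not satisfy the universal coefficient theorem.
\end{enumerate}
\end{thm}

The use of property (T) for such purposes goes back to Skandalis \cite{Skandalis88,Skandalis91} and Wassermann \cite{Wassermann}; see also \cite{HLS}. Rapidly growing multiplicities were used by Manuilov and Thomsen \cite{ManuilovThomsen}. Our task is to produce this situation from quadratic relations, and we do so by means of the finite automata of Brunner and Sidki \cite{BrunnerSidki}.

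The group $\Gamma:=\Z^{3}\rtimes SL_{3}(\Z)$ has property (T) \cite{BHV}. It acts affinely on $(\Z/2^{n})^{3}$. For $n\ge0$, let $\pi_{n}$ be its representation on the span of the characters of $(\Z/2^{n})^{3}$ of order exactly $2^{n}$. The subgroup $\Z^{3}$ distinguishes these characters and $SL_{3}(\Z)$ permutes them transitively, so $\pi_{n}$ is irreducible. The dimensions of the $\pi_{n}$ are distinct, and $\dim\pi_{n}\le8^{n}$.

\begin{lem}\label{lem:automaton}
There is a faithful quadratic subproduct system $Y$ of finite-dimensional Hilbert spaces with the following property. If $X(n):=Y(n)\otimes(\CC^{9})^{\otimes n}$, then there is a $*$-homomorphism $\pi:C^{*}(\Gamma)\to\T(X)$ whose nondegenerate part is the direct sum over $n\ge0$ of $9^{n+1}$ copies of $\pi_{n}$.
\end{lem}

\begin{proof}
Let $\Sigma:=\{0,1\}^{3}$, and identify the word $x_{1}\cdots x_{n}\in\Sigma^{n}$ with $\sum_{i}2^{i-1}x_{i}\in(\Z/2^{n})^{3}$. Then $\Gamma$ acts on the set $\Sigma^{*}$ of all words. Let $G$ be the finite generating set of $\Gamma$ consisting of the maps $v\mapsto Mv+b$, where $M$ is the identity or an elementary matrix $I\pm e_{ij}$, and $\norm{b}_{\infty}\le2$. For such a map $g$ and for $x\in\Sigma$, we have $Mx+b=g(x)+2b'$ with $g(x)\in\Sigma$ and $\norm{b'}_{\infty}\le2$. The map $g|_{x}:v\mapsto Mv+b'$ thus belongs to $G$, and
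\begin{equation}\label{eq:self-similar}
g(xw)=g(x)\,g|_{x}(w)\qquad(w\in\Sigma^{*}).
\end{equation}

Let $Y(1)$ have an orthonormal basis consisting of the letters $x\in\Sigma$, the letters $[g,y,c]$ with $g\in G$, $y\in\Sigma$ and $c\in\{0,1\}$, and a letter $\omega$. Let $Y(n)$ be the orthogonal complement in $Y(1)^{\otimes n}$ of the ideal generated by the quadratic relations
\[
[g,y,c]\,x=g(x)\,[g|_{x},y,c],\qquad[g,y,c]\,\omega=y\,\omega,\qquad\omega z=0\quad\text{for all letters }z.
\]
The first two relations generate an equivalence relation on words, which preserves the positions of $\omega$. Therefore $\F_{Y}=\F'\oplus\F''$, where $\F'$ is spanned by the indicator functions of the classes of words without $\omega$, and $\F''$ by those of the classes of words whose only $\omega$ is the last letter. Both subspaces reduce the shift $S_{z}$ of every letter $z\ne\omega$.

Let the letters other than $\omega$ act on $\Sigma^{*}$ by the injections
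\[
x:w\mapsto xw,\qquad[g,y,c]:w\mapsto g(w)y.
\]
By \eqref{eq:self-similar}, these maps satisfy the first relation. Moreover, $[g,y,c]$ and $y$ agree on the empty word. It follows that every class contributing to $\F''$ contains exactly one word $w\omega$ with $w\in\Sigma^{*}$. Indeed, the relations allow us to move the bracketed letters to the right and eliminate them, and $w$ is recovered by acting on the empty word.

Each nonempty word in $\Sigma^{*}$ is the image of exactly $\kappa:=1+2|G|$ pairs consisting of a letter and a word. So the class of $w\omega$ has $\kappa^{|w|}$ elements. Normalizing the indicator functions, we identify $\F''$ with $\ell_{2}(\Sigma^{*})$. Then $\kappa^{1/2}S_{z}$ acts on $\F''$ as the isometry induced by the injection $z$.

In a class contributing to $\F'$, the sequence of labels $c$ of the bracketed letters is the same for all words. Hence $S_{[g,y,0]}\F'\perp S_{[g',y,1]}\F'$. Writing $1$ for the unit of $\Gamma$ and fixing $y$, we deduce that
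\[
U_{g}:=\kappa\,S_{[1,y,0]}^{*}S_{[g,y,1]}\qquad(g\in G)
\]
is zero on $\F'$, and is the permutation operator of $g$ on $\F''$. In particular, $U_{1}$ is the projection onto $\F''$. The operator $W:=(\kappa/8)^{1/2}\sum_{y}S_{[1,y,0]}U_{1}$ acts on $\F''$ as the normalized pull-back along the quotient maps $(\Z/2^{n+1})^{3}\to(\Z/2^{n})^{3}$. So $U_{1}-WW^{*}$ is a projection commuting with all $U_{g}$, and the operators $(U_{1}-WW^{*})U_{g}$ define the representation $\bigoplus_{n}\pi_{n}$ on its range. Here $\pi_{n}$ acts on a subspace of $Y(n+1)$.

For an operator $b$ of degree zero on $\F_{Y}$, let $b^{\sharp}$ act as $b\otimes I$ on each $X(n)$. Let $S_{z,i}\in\T(X)$ be the shift of $z\otimes e_{i}$. Then
\[
(S_{z}^{*}S_{z'})^{\sharp}=S_{z,1}^{*}S_{z',1},\qquad(S_{z}bS_{z'}^{*})^{\sharp}=\sum_{i=1}^{9}S_{z,i}b^{\sharp}S_{z',i}^{*}.
\]
Thus $\pi(g):=((U_{1}-WW^{*})U_{g})^{\sharp}$ belongs to $\T(X)$ for $g\in G$, and this defines the required homomorphism.
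\end{proof}

The system $X$ of the lemma is quadratic because $Y$ is. The factors $\CC^{9}$ have a second use.

\begin{lem}\label{lem:order}
The class $[Q_{0}]$ has infinite order in $K_{0}(\T(X))$.
\end{lem}

\begin{proof}
Realize $\Aa:=\T(X)\rtimes\TT$ as the closed span in $\T(X)\otimes\KK(\ell_{2}(\Z))$ of the elements $b\otimes e_{kl}$ with $b\in\T_{k-l}(X)$. The dual automorphism $\beta$ is conjugation by the bilateral shift. By Takai duality and the Pimsner-Voiculescu sequence, the kernel of the map $K_{0}(\Aa)\to K_{0}(\T(X))$ induced by the inclusion is $(1-\beta_{*})K_{0}(\Aa)$.

For $n\in\Z$, the algebra $\Aa$ acts by compact operators on the invariant subspace $\bigoplus_{k\ge-n}X(n+k)\otimes e_{k}$. This gives homomorphisms $r_{n}:K_{0}(\Aa)\to\Z$, which are shifted by $\beta_{*}$.

For $c\in\mathbb{N}$, let $\Aa_{c}$ be the $C^{*}$-subalgebra of elements that involve only matrix units $e_{kl}$ with $|k|,|l|\le c$, and that in the $n$th representation, for every $n\ge2c$, act trivially on the last $n-2c$ factors $\CC^{9}$. These subalgebras increase. Their union is dense, since a monomial of length $m$ affects at most the first $m$ factors $\CC^{9}$. Thus every $\alpha\in K_{0}(\Aa)$ comes from some $K_{0}(\Aa_{c})$. Then $r_{n}(\alpha)=0$ for $n<-c$, and $9^{n-2c}$ divides $r_{n}(\alpha)$ for $n\ge2c$.

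The series $r(\alpha):=\sum_{n}r_{n}(\alpha)$ therefore converges in the $3$-adic integers. The homomorphism $r$ is $\beta_{*}$-invariant, and $r([Q_{0}\otimes e_{00}])=1$. So no nonzero multiple of $[Q_{0}\otimes e_{00}]$ lies in $(1-\beta_{*})K_{0}(\Aa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Take $X$ and $\pi$ from Lemma \ref{lem:automaton}, and put $\B:=C^{*}(\Gamma)$. By property (T), for each finite-dimensional irreducible representation $\tau$ of $\Gamma$ there is a projection $z_{\tau}\in\B$ whose image in every representation is the projection onto the $\tau$-isotypic subspace \cite[\S 17.2]{BrownOzawa}. Let $e_{\max}\in\T(X)\otimes_{\max}\B$ be the image of the projection of the trivial representation under $g\mapsto\pi(g)\otimes g$. Let $e$ be its image in $\T(X)\otimes\B$.

Each $\pi(z_{\tau})$ has finite rank, and so vanishes in $\OO(X)$. Hence a faithful representation of $\OO(X)$ yields a representation of $\Gamma$ with no finite-dimensional subrepresentation. Its tensor product with any other representation has no nonzero invariant vector. Thus $e$ maps to zero in $\OO(X)\otimes\B$.

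We claim that
\begin{equation}\label{eq:not-in-image}
[e]\text{ is not in the image of }K_{0}(\KK\otimes\B)\to K_{0}(\T(X)\otimes\B).
\end{equation}
Suppose that it is the image of $\alpha\in K_{0}(\KK\otimes\B)=K_{0}(\B)$, and apply $\mathrm{id}\otimes\overline{\pi}_{n}$. The projection $e$ becomes the projection onto the invariant vectors of $\pi\otimes\overline{\pi}_{n}$, which has rank $9^{n+1}$. The class $\alpha$ becomes an integer $m_{n}$. Writing $\alpha$ as a difference of classes of projections in $M_{k}(\B)$, we see that $|m_{n}|\le k\dim\pi_{n}\le k8^{n}$. Now $9^{n+1}[Q_{0}]=m_{n}[Q_{0}]$ in $K_{0}(\T(X))$, which contradicts Lemma \ref{lem:order} for large $n$. This proves \eqref{eq:not-in-image}.

(1) In particular, $e\notin\KK\otimes\B$, so the minimal tensor product of \eqref{eq:Toeplitz} with $\B$ is not an exact sequence. It would be one if \eqref{eq:Toeplitz} were semi-split. It would also be one if $\T(X)$ were exact, since exact $C^{*}$-algebras are locally reflexive \cite[Chapter 9]{BrownOzawa}.

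(2) Let $D$ be the mapping cone of the quotient map $q:\T(X)\to\OO(X)$, and let $j:D\to\T(X)$ be the canonical map. Then $q\circ j$ is null-homotopic. If the sequence were exact, the class of $j$ would factor through $\KK$, and so $(j\otimes\mathrm{id}_{\B})_{*}$ would factor through $K_{0}(\KK\otimes\B)$. But $D\otimes\B$ is the mapping cone of $q\otimes\mathrm{id}_{\B}$. It contains the projection $(e,0)$, whose image is $e$. This contradicts \eqref{eq:not-in-image}.

(3) Both tensor products with $\B$ define functors on $KK$, and the canonical map between them is natural (cf.~\cite{Skandalis88}). If $\OO(X)$ were $KK$-equivalent to a nuclear algebra, the map $K_{0}(\OO(X)\otimes_{\max}\B)\to K_{0}(\OO(X)\otimes\B)$ would thus be bijective. Then $[e_{\max}]$ would vanish in $K_{0}(\OO(X)\otimes_{\max}\B)$. As the maximal tensor product preserves exact sequences, $[e_{\max}]$ would come from $K_{0}(\KK\otimes\B)$, again contradicting \eqref{eq:not-in-image}.
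\end{proof}

\begin{rem}
In both constructions of this section there is a unit vector $\zeta\in E$ with $p_{2}(\zeta\otimes E)=0$, so that $\delta(\zeta)=I$. By Theorem \ref{thm:dichotomy}, $\E(X)=\T(X)$. Passing from $\OO(X)$ to the envelope therefore restores neither exactness nor any control of the $K$-theory.
\end{rem}

\section{Open questions}

We close with some problems that the results above leave open.
\begin{enumerate}
\item \textbf{Other semigroups.} Defects and strong injectivity make sense for subproduct systems over any submonoid of a group. Is there an explicit description of the $C^{*}$-envelope over $\Z_{+}^{d}$, in terms of a family of ideals of $\M$?
\item \textbf{Finitely presented systems.} Which $KK$-types of $\OO(X)$ occur when $X$ is quadratic with finite-dimensional fibers? Which conditions on the relations imply that $\OO(X)$ is nuclear?
\item \textbf{Tameness.} Can separability be removed from Theorem \ref{thm:tame}? The symmetric subproduct system over $\ell_{2}$ is tame \cite[Example 4.6]{Viselter12}, although its ideal $\ZX$ is nonzero. Is there a natural hypothesis that covers both cases?
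\end{enumerate}

\end{document}
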